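\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\defeq}{\stackrel{\Delta}{=}}
\newcommand{\bq}{\beta_{\mathsf{q}}}
\newcommand{\cas}{B^{\mathrm{cas}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Tight Storage-Bandwidth Tradeoffs for Exact Repair with Arbitrary Codes, With and Without Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work studies the tradeoff between storage and repair bandwidth in an $(n,k,d)$ distributed storage system when a failed node must be restored exactly. Elyasi and Mohajer conjectured that their cascade codes attain this tradeoff. For codes that are not assumed to be linear, the conjecture has been known only when $k\le 3$ or $d=k$. We prove it for \textit{all $n$ and $d$ whenever $k\le 6$}. For arbitrary $(n,k,d)$, we prove it on the segment of the tradeoff next to the minimum-bandwidth point and on the three segments next to the minimum-storage point. On the entire curve, we show that no code has less than $1-\frac{3k}{2(d-k+1)}$ times the redundancy of cascade codes, so their redundancy is asymptotically optimal as $k/d\to0$. Finally, for helpers that share entanglement and send qudits, we determine the exact-repair minimum-bandwidth point for every $d=k\ge2$, over all quantum protocols. Its bandwidth is exactly $3/4$ of the classical minimum.
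\end{abstract}

\section{Introduction}
A regenerating code stores a file on $n$ nodes so that any $k$ nodes recover the file and any $d$ nodes can repair a failed node. Dimakis \emph{et al.}~\cite{Dimakis} found the optimal tradeoff between storage and repair bandwidth under \textit{functional} repair, where the new node may differ from the lost one. Hu, Nomeir, Aytekin and Ulukus~\cite{Hu1} found the corresponding tradeoff for entangled helpers and showed that it collapses to one point when $d\ge 2k-2$. They later attained that point under \textit{exact} repair, where the lost content itself is restored~\cite{Hu2}. Under exact repair, however, the classical tradeoff that entanglement is meant to beat is itself unknown. Determining it is a central open problem on regenerating codes.

Tian~\cite{Tian433} showed that exact repair is strictly more costly than functional repair. The best known constructions are the cascade codes of Elyasi and Mohajer~\cite{Cascade}, who conjectured them to be optimal, and the moulin codes of~\cite{Moulin}, which have the same parameters. Matching converses are known for $k\le3$ and at one further point for $k=4$~\cite{Senthoor,Sasidharan}. For $d=k$, optimality was proved among linear codes in~\cite{Prakash,EMT,Duursma}, and very recently among all codes by Tian~\cite{Tian26}. Other outer bounds appear in~\cite{MT,Duursma,Sasidharan}. To our knowledge, the tradeoff over all codes has not been determined for any system with $d>k\ge4$.

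In this paper, we determine it for every system with $k\le6$. For larger $k$, we determine four of its $k-1$ conjectured segments, one of which was known, and we determine the optimal redundancy on the whole curve up to a factor $1+O(k/(d-k+1))$. We do not settle the full conjecture: for $d>k\ge7$, the remaining $k-5$ segments stay open. We also determine the exact-repair minimum-bandwidth point with entanglement when $d=k$.

Our starting tools are Duursma's ordered repair bound~\cite{Duursma} and the conditional copies of Zhang and Yeung~\cite{ZY}, which Tian~\cite{Tian26} combined to treat $d=k$. For $d>k$, a tight bound must have coefficients that grow like powers of $d-k+1$. We obtain this growth by taking side information found for one node and handing it to $d-k+1$ nodes at once. The main difficulty is that the side information is produced for small sets of repair messages but is needed for a large set. Lemmas~\ref{lem:join}--\ref{lem:six} make this conversion without loss.

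\textit{Notation:} We write $[m]=\{1,\ldots,m\}$, $[a:b]=\{a,\ldots,b\}$, $x^+=\max\{x,0\}$ and $0^0=1$. For a set $L$, $X_L=(X_i)_{i\in L}$, and $X_{<j}$ collects the variables with index below $j$. Entropies, classical or quantum, are written $H$ and measured in dits. The total correlation is $\Gamma(X_1,\ldots,X_m)=\sum_iH(X_i)-H(X_{[m]})=\sum_iI(X_i;X_{<i})$.

\section{Problem Statement \& Known Results}
\subsection{System Model}
Let $2\le k\le d\le n-1$. A file $M$ is uniformly distributed, with $H(M)=B$. Node $i$ stores a function $W_i$ of $M$, of at most $\alpha$ dits. We require the following:
\begin{itemize}
\item \textbf{(Data retrieval)} Any $k$ of the $W_i$ determine $M$.
\item \textbf{(Exact repair)} For every node $i$ and every set of $d$ other nodes, a newcomer recovers $W_i$ from the transmissions of these helpers.
\end{itemize}
No encoding or decoding map is assumed to be linear.

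\subsubsection{Classical Repair}
Each helper sends a function of its content, of at most $\beta$ dits. The function may depend on the failed node and on the helper set. We let $B^\star(\alpha,\beta)$ be the largest $B$ such that $(\alpha,\beta,B)$ is a limit of positive multiples of achievable triples.

\subsubsection{Quantum Repair}
As in~\cite{Hu1}, the helpers share a quantum state that is independent of the file. Helper $j$ applies a channel, chosen according to $W_j$, to its share $\cA_j$. It sends the output $\cQ_j$, which consists of $\bq$ qudits. The newcomer measures the $d$ received systems jointly. We allow shares of any finite dimension.

\subsection{Known Results}
Every classical code satisfies the cut-set bound~\cite{Dimakis}
\begin{align}
B\le\sum_{i=0}^{k-1}\min\{(d-i)\beta,\alpha\}.\label{eq:cutset}
\end{align}
We use the abbreviations
\begin{align}
t\defeq d-k,\qquad T\defeq d-k+1,\qquad \delta\defeq\alpha-T\beta,\qquad \rho\defeq k\alpha-B,
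\end{align}
and call $\rho$ the \textit{redundancy}. By~\cite[Theorem~1]{Cascade}, for every $(n,k,d)$ and every $\mu\in[k]$, there is a cascade code with parameters
\begin{align}
\alpha_\mu=\sum_{m=0}^{\mu}t^{\mu-m}\binom km,\qquad
\beta_\mu=\sum_{m=1}^{\mu}t^{\mu-m}\binom{k-1}{m-1},\qquad
B_\mu=k\alpha_\mu-\binom k{\mu+1}.\label{eq:cascade}
\end{align}
Its values of $\delta$ and $\rho$ are $\delta_\mu=\binom{k-1}{\mu}$ and $\rho_\mu=\binom{k}{\mu+1}$. The ratio $\alpha_\mu/\beta_\mu$ decreases from $d$ at the minimum bandwidth regeneration (MBR) point $\mu=1$ to $T$ at the minimum storage regeneration (MSR) point $\mu=k$.

For $\mu\in[k-1]$, we say that $(\alpha,\beta)$ lies on \textit{segment $\mu$} if
\begin{align}
(\alpha,\beta)=s(\alpha_\mu,\beta_\mu)+s'(\alpha_{\mu+1},\beta_{\mu+1}),\qquad s,s'\ge0.\label{eq:segment}
\end{align}
Space sharing then achieves $\cas(\alpha,\beta)\defeq sB_\mu+s'B_{\mu+1}$. The segments cover the range $T\beta\le\alpha\le d\beta$. We put $\cas=k\alpha$ below this range and $\cas=B_1\beta$ above it. These two values meet (\ref{eq:cutset}). The conjecture of~\cite{Cascade} is that $B^\star=\cas$ everywhere.

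\section{Main Results}

\begin{theorem}\label{thm:main}
For all $(n,k,d)$, we have $B^\star(\alpha,\beta)=\cas(\alpha,\beta)$ on segment $\mu$ whenever
\begin{align}
\mu=1,\qquad\text{or}\qquad \mu\ge k-3,\qquad\text{or}\qquad (k,\mu)=(6,2).
\end{align}
\end{theorem}

All proofs are in Section~\ref{sec:proofs}. For $k\le6$, the three cases exhaust the segments, which gives the following.

\begin{corollary}\label{cor:six}
Let $k\le6$. For all $d\ge k$ and $n>d$, the exact-repair tradeoff over all classical codes is the polygonal curve through the $k$ points $(\alpha_\mu/B_\mu,\,d\beta_\mu/B_\mu)$. In particular, it does not depend on $n$, and linear codes attain it.
\end{corollary}

\begin{remark}
The converse is explicit. Let $u\defeq k-\mu-1\ge1$. Starting from $a_1=1$ and $b_1=0$, define
\begin{align}
c_\lambda=a_\lambda+(\lambda+1)b_\lambda,\qquad a_{\lambda+1}=a_\lambda+2b_\lambda,\qquad b_{\lambda+1}=\frac{Tc_\lambda-a_{\lambda+1}}{u+\lambda+1}.\label{eq:rec}
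\end{align}
In the cases of Theorem~\ref{thm:main}, every code satisfies
\begin{align}
\binom{u+1}{2}\beta\ \ge\ \sum_{\lambda=1}^{\mu+1}c_\lambda\bigl((u+\lambda)\delta-\lambda\rho\bigr).\label{eq:facet}
\end{align}
When $d=k$, all $b_\lambda$ vanish. The proof then applies to every $\mu$ and recovers the theorem of~\cite{Tian26}.
\end{remark}

The next result covers all parameters and all segments.

\begin{theorem}\label{thm:approx}
For all $(n,k,d)$ and all $(\alpha,\beta)$,
\begin{align}
k\alpha-B^\star(\alpha,\beta)\ \ge\ \left(1-\frac{3k}{2(d-k+1)}\right)\bigl(k\alpha-\cas(\alpha,\beta)\bigr).
\end{align}
\end{theorem}

\begin{remark}
Fix $k$ and $2\le\mu\le k-2$, and let $d$ be large. At $(\alpha_\mu,\beta_\mu)$, the cut-set bound gives only $\rho\ge\delta_\mu=\frac{\mu+1}{k}\rho_\mu$. Theorem~\ref{thm:approx} shows that the true minimum is $(1-o(1))\rho_\mu$. Thus exact repair can need about $k/3$ times the redundancy of functional repair, even with nonlinear codes.
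\end{remark}

We now turn to quantum repair. The quantum MBR (QMBR) point is obtained by minimizing $\bq$ first and $\alpha$ second.

\begin{theorem}\label{thm:quantum}
Let $d=k\ge2$. Every exact-repair code with quantum repair satisfies
\begin{align}
3B\le(k+1)\bigl(\min\{\alpha,d\bq\}+d\bq\bigr).\label{eq:quantum}
\end{align}
For every $n>k$, the exact-repair QMBR point is
\begin{align}
(\alpha,d\bq)=\left(\frac{3B}{2(k+1)},\frac{3B}{2(k+1)}\right).\label{eq:qmbr}
\end{align}
\end{theorem}

\begin{remark}
For $d=k$, the classical MBR bandwidth is $2B/(k+1)$. Under exact repair, entanglement therefore reduces it by the factor $3/4$ for every $k$. Under functional repair, the factor found in~\cite{Hu1} tends to $2/3$ as $k$ grows. Inequality (\ref{eq:quantum}) is a quantum counterpart of the classical bound $3B\le(k+1)\alpha+\binom{k+1}2\beta$ of~\cite{Tian433,MT}.
\end{remark}

\section{Illustrative Examples}

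\begin{example}
Let $(n,k,d)=(8,4,7)$, which is the first example of~\cite{Hu1}. The triples (\ref{eq:cascade}) are $(7,1,22)$, $(27,6,104)$, $(85,21,339)$ and $(256,64,1024)$. Corollary~\ref{cor:six} gives
\begin{align}
B^\star=\min\left\{22\beta,\ \frac{28\alpha+134\beta}{15},\ \frac{150\alpha+313\beta}{57},\ 3\alpha+4\beta,\ 4\alpha\right\}.
\end{align}
At $(\alpha,\beta)=(5,1)$, this equals $274/15$, whereas (\ref{eq:cutset}) allows $19$. Entangled helpers achieve $\alpha=d\bq=B/4$ with exact repair~\cite{Hu2}. The quantum advantage under exact repair is therefore now known at every storage level of this system.
\end{example}

\begin{example}
Let $(n,k,d)=(9,6,8)$. The corner points are $(8,1,33)$, $(31,7,166)$, $(82,24,477)$, $(179,58,1068)$, $(364,121,2183)$ and $(729,243,4374)$. For $\mu=2$, the recursion (\ref{eq:rec}) gives $(c_1,c_2,c_3)=(1,\frac{11}{5},5)$, and (\ref{eq:facet}) becomes
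\begin{align}
34B\le129\alpha+235\beta.
\end{align}
The second and third corner points meet this bound with equality.
\end{example}

\section{Proofs}\label{sec:proofs}
Any $d+1$ nodes of a code form a code with the same parameters, so we take $n=d+1$ in all converse proofs. We write $S_{ji}$ for the message from node $j$ to the newcomer that replaces node $i$. All auxiliary variables take finitely many values.

\subsection{Potentials and the Basic Recursion}
Take a node $j$, a set $L\subseteq[n]\setminus\{j\}$, an integer $\lambda\ge0$ and a variable $Z$ jointly distributed with $W_j$. Define
\begin{align}
G_{j,L}^{\lambda}(Z)\defeq\sum_{i\in L}I(S_{ji};Z)-\lambda I(W_j;Z),\qquad
\varphi_{j,L}(\lambda)\defeq\sup_ZG_{j,L}^{\lambda}(Z).
\end{align}
The value $G_{j,L}^\lambda(Z)$ depends only on the law of $(W_j,Z)$. The potential $\varphi_{j,L}(\lambda)$ measures the information that is shared by more than $\lambda$ of the messages from $j$ to $L$.

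Let $\varphi_m(\lambda)$ be the average of $\varphi_{j,L}(\lambda)$ over all $(j,L)$ with $|L|=m$, and let
\begin{align}
\Phi_\kappa(\lambda)\defeq\sum_{m=0}^{\kappa-1}\varphi_m(\lambda),\qquad
h_\kappa(\lambda)\defeq T\varphi_\kappa(\lambda)+\kappa\delta-\lambda\rho .
\end{align}
A constant $Z$ is allowed, and $I(S_{ji};Z)\le\min\{\beta,I(W_j;Z)\}$. Hence,
\begin{align}
\varphi_{j,L}(\lambda)\ge0,\qquad \varphi_{j,L}(\lambda)=0\ \text{ if }|L|\le\lambda,\qquad \Phi_\kappa(0)\le\binom\kappa2\beta.\label{eq:trivial}
\end{align}

\textit{The setting.} Fix $\kappa\in[k]$ and $\lambda\ge1$. Partition the nodes into an ordered set $K$ of size $\kappa$, labeled $1,\ldots,\kappa$, a set $F$ of size $k-\kappa$, and a set $O$ of size $T$. For each $j\in K\cup O$, generate $Z_j$ from $W_j$ through an arbitrary channel, using independent randomness for different $j$. Put
\begin{align}
Y\defeq(W_F,Z_O),\qquad E_i\defeq\sum_{l\in O}H(S_{li}|Z_l),\qquad
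h\defeq\kappa\delta-\lambda\rho+\sum_{l\in O}G_{l,K}^\lambda(Z_l).
\end{align}
Taking the supremum over the channels and then averaging over all labelings of the nodes turns $h$ into $h_\kappa(\lambda)$.

Let $X$ be any function of $M$ and of the variables $Z_l$, $l\ne j$. The channels are independent, so
\begin{align}
I(M;Z_j|X)\le H(Z_j)-H(Z_j|W_j)=I(W_j;Z_j).\label{eq:cost}
\end{align}
Thus $H(M|Y)\ge B-(k-\kappa)\alpha-\sum_{l\in O}I(W_l;Z_l)$. Also, $E_i\le T\beta-\sum_{l\in O}I(S_{li};Z_l)$. Together with $H(W_j)\le\alpha$, these give
\begin{align}
\lambda H(M|Y)-(\lambda-1)\sum_{j\in K}H(W_j)-\sum_{i\in K}E_i\ \ge\ h.\label{eq:outer}
\end{align}

\begin{lemma}\label{lem:rec}
In this setting, let $V_j\defeq(W_{[j-1]},Z_K,Y)$ for $j\in K$. With $i,j$ ranging over $K$,
\begin{align}
\sum_{j}G_{j,[j-1]}^{\lambda-1}(V_j)\ \ge\ h+\sum_{i<j}I(S_{ji};V_i)-\lambda\sum_jI(W_j;Z_j).\label{eq:master}
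\end{align}
Consequently, for all $\kappa\in[k]$ and $\lambda\ge1$,
\begin{align}
\Phi_\kappa(\lambda-1)\ \ge\ \Phi_\kappa(\lambda)+h_\kappa(\lambda).\tag{I}\label{eq:I}
\end{align}
\end{lemma}

\begin{proof}
Fix $i\in K$. For $j\in[i+1:\kappa+1]$, let $U_j=(V_i,S_{i+1,i},\ldots,S_{j-1,i})$. The variable $U_{\kappa+1}$ and the messages from $O$ determine $W_i$. Hence,
\begin{align}
H(W_i|V_i)\le\sum_{j=i+1}^\kappa I(W_i;S_{ji}|U_j)+\sum_{l\in O}H(S_{li}|V_i).\notag
\end{align}
Since $V_j$ determines $(U_j,W_i)$, we have $I(W_i;S_{ji}|U_j)\le H(S_{ji}|V_i)-H(S_{ji}|V_j)$. This gives the following form of the ordered repair bound of~\cite{Duursma,Tian26}:
\begin{align}
H(W_i|V_i)\le\sum_{j=i+1}^\kappa\bigl[I(S_{ji};V_j)-I(S_{ji};V_i)\bigr]+\sum_{l\in O}H(S_{li}|V_i).\label{eq:repair}
\end{align}
The last sum is at most $E_i$. By data retrieval, $\sum_iH(W_i|V_i)=H(M|Y,Z_K)$. Sum (\ref{eq:repair}) over $i$ and subtract $(\lambda-1)\sum_jI(W_j;V_j)$ to obtain
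\begin{align}
\sum_jG_{j,[j-1]}^{\lambda-1}(V_j)\ge\lambda H(M|Y,Z_K)-(\lambda-1)\sum_jH(W_j)-\sum_iE_i+\sum_{i<j}I(S_{ji};V_i).\notag
\end{align}
By (\ref{eq:cost}), $H(M|Y,Z_K)\ge H(M|Y)-\sum_jI(W_j;Z_j)$. Now (\ref{eq:outer}) gives (\ref{eq:master}).

Since $V_i$ contains $Z_j$, the right side of (\ref{eq:master}) is at least $h+\sum_jG_{j,[j-1]}^\lambda(Z_j)$. The left side is at most $\sum_j\varphi_{j,[j-1]}(\lambda-1)$. Taking the supremum over all channels and averaging over labelings proves (\ref{eq:I}).
\end{proof}

\subsection{From Small Sets of Messages to a Large Set}
Inequality (\ref{eq:I}) multiplies the single potential $\varphi_\kappa(\lambda)$ by $T$, but it bounds only a \textit{sum} of potentials at level $\lambda-1$. To iterate without loss, we need a bound on the last term of that sum:
\begin{align}
\kappa\,\varphi_{\kappa-1}(\lambda-1)\ \ge\ 2\Phi_\kappa(\lambda)+(\lambda+1)h_\kappa(\lambda).\tag{II}\label{eq:II}
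\end{align}
We prove it in the required cases by merging several auxiliary variables into one.

In the next identity and lemma, we fix one node and drop its index. Its content is $W$ and its messages are $S_a$. Since $S_a$ is a function of $W$,
\begin{align}
G_L^\lambda(Z)=(|L|-\lambda)I(W;Z)-\sum_{a\in L}I(W;Z|S_a).\label{eq:dual}
\end{align}
Suppose that the components of $Z=(Z_p)_p$ are conditionally independent given $W$. Let $\Gamma$ be their total correlation, and let $\Gamma_a$ be their total correlation given $S_a$. Then $I(W;Z)=\sum_pI(W;Z_p)-\Gamma$, and likewise given $S_a$. Hence,
\begin{align}
G_L^\lambda(Z)=\sum_pG_L^\lambda(Z_p)-(|L|-\lambda)\Gamma+\sum_{a\in L}\Gamma_a.\label{eq:join}
\end{align}
We also use the elementary inequality
\begin{align}
I(X;X')\le I(X;X'|S)+I(X;S).\label{eq:elem}
\end{align}

\begin{lemma}\label{lem:join}
Let $\lambda\ge1$ and $|L|=\lambda+1$. For each $a\in L$, let $Z_a$ be jointly distributed with $W$. Then,
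\begin{align}
\varphi_L(\lambda-1)\ \ge\ 2\varphi_L(\lambda)+\sum_{a\in L}\bigl[G^{\lambda-1}_{L\setminus\{a\}}(Z_a)-I(S_a;Z_a)\bigr].
\end{align}
\end{lemma}

\begin{proof}
Label $L$ as $[\lambda+1]$. Add two arbitrary variables $Z_0$ and $Z_{\lambda+2}$. Make all the $Z_p$ conditionally independent given $W$, keeping the law of each pair $(W,Z_p)$. Expanding their total correlation in both directions gives
\begin{align}
2\Gamma=\sum_{p=0}^{\lambda+2}\bigl[I(Z_p;Z_{<p})+I(Z_p;Z_{>p})\bigr].\notag
\end{align}
For $p\in\{0,\lambda+2\}$, the bracket is at most $I(W;Z_p)$ by data processing. For $p=a\in L$, (\ref{eq:elem}) bounds the bracket by
\begin{align}
I(Z_a;Z_{<a}|S_a)+I(Z_{\le a};Z_{>a}|S_a)+2I(S_a;Z_a)\le\Gamma_a+2I(S_a;Z_a).\notag
\end{align}
Apply (\ref{eq:join}) at level $\lambda-1$, where the coefficient of $\Gamma$ is $-2$. The terms $\Gamma_a$ cancel, and we get
\begin{align}
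G_L^{\lambda-1}(Z)\ge G_L^\lambda(Z_0)+G_L^\lambda(Z_{\lambda+2})+\sum_{a\in L}\bigl[G_L^{\lambda-1}(Z_a)-2I(S_a;Z_a)\bigr].\notag
\end{align}
Taking the supremum over $Z_0$ and $Z_{\lambda+2}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:II}
Let $2\le\lambda<\kappa\le k$. Then (\ref{eq:II}) holds if $\kappa\le\lambda+2$ or if $\lambda=2$.
\end{lemma}

\begin{proof}
\textit{Case $\kappa=\lambda+1$.} By (\ref{eq:trivial}), $\Phi_\kappa(\lambda)=0$ and $\Phi_\kappa(\lambda-1)=\varphi_{\kappa-1}(\lambda-1)$. So (\ref{eq:II}) is $\kappa$ times (\ref{eq:I}).

\textit{Case $\kappa=\lambda+2$.} Use the setting of Lemma~\ref{lem:rec} with constant $Z_K$. For distinct $i,j\in K$, write $V_{ij}=(W_{K\setminus\{i,j\}},Y)$ and
\begin{align}
g_{ji}=G_{j,K\setminus\{i,j\}}^{\lambda-1}(V_{ij})-I(S_{ji};V_{ij}).\notag
\end{align}
Apply (\ref{eq:master}) to an order of $K$ that ends with $i,j$. The first $\kappa-2$ terms on its left side are nonpositive by (\ref{eq:trivial}). Keeping one mutual information on its right side, we get
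\begin{align}
\varphi_{j,K\setminus\{j\}}(\lambda-1)+G_{i,K\setminus\{i,j\}}^{\lambda-1}(V_{ij})-I(S_{ji};V_{ij})\ge h.\notag
\end{align}
Since $V_{ij}=V_{ji}$, summing over all ordered pairs gives
\begin{align}
(\kappa-1)\sum_j\varphi_{j,K\setminus\{j\}}(\lambda-1)+\sum_j\sum_{i\ne j}g_{ji}\ge\kappa(\kappa-1)h.\notag
\end{align}
By Lemma~\ref{lem:join} at node $j$, $\sum_{i\ne j}g_{ji}\le\varphi_{j,K\setminus\{j\}}(\lambda-1)-2\varphi_{j,K\setminus\{j\}}(\lambda)$. Substitute this, take the supremum over $Z_O$, average over labelings, and divide by $\kappa$. The result is
\begin{align}
\kappa\varphi_{\kappa-1}(\lambda-1)\ge2\varphi_{\kappa-1}(\lambda)+(\kappa-1)h_\kappa(\lambda).\notag
\end{align}
This is (\ref{eq:II}), because here $\Phi_\kappa(\lambda)=\varphi_{\kappa-1}(\lambda)$.

\textit{Case $\lambda=2$.} For functions $X_1,\ldots,X_m$ of $W_j$ and any $Z$,
\begin{align}
\sum_aI(X_a;Z)-I(W_j;Z)\le\Gamma(X_1,\ldots,X_m)-\Gamma(X_1,\ldots,X_m|Z)\le\Gamma(X_1,\ldots,X_m),\label{eq:tc}
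\end{align}
with equality for $Z=X_{[m]}$. So $\varphi_{j,L}(1)$ is the total correlation of the messages from $j$ to $L$. For $j\in K$, let $D_j^-$ and $D_j^+$ collect the messages from $j$ to the earlier and to the later nodes of $K$. Then,
\begin{align}
\varphi_{j,K\setminus\{j\}}(1)=\varphi_{j,[j-1]}(1)+\varphi_{j,[j+1:\kappa]}(1)+I(D_j^-;D_j^+).\label{eq:three}
\end{align}
Let $N_j$ consist of $Y$ and the messages sent \textit{to} $j$ by the other nodes of $K$. Applying (\ref{eq:tc}) to $D_j^-,D_j^+$ with $Z=N_j$ gives
\begin{align}
I(D_j^-;D_j^+)\ge I(W_j;N_j)-I(W_j;N_j|D_j^-)-I(W_j;N_j|D_j^+).\label{eq:middle}
\end{align}
By exact repair, $I(W_j;N_j)\ge H(W_j)-E_j$. Next, $(N_j,D_j^+)$ is a function of $(Y,D_K^+,W_{[j+1:\kappa]})$. The chain rule therefore gives
\begin{align}
\sum_jH(W_j|N_j,D_j^+)\ge H(M|Y,D_K^+)\ge H(M|Y)-\sum_jH(D_j^+).\notag
\end{align}
Since $H(W_j|D_j^+)=H(W_j)-H(D_j^+)$, it follows that
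\begin{align}
\sum_jI(W_j;N_j|D_j^+)\le\sum_jH(W_j)-H(M|Y).\notag
\end{align}
Reversing the order gives the same bound for $D_j^-$. Summing (\ref{eq:middle}) and using (\ref{eq:outer}), we obtain
\begin{align}
\sum_jI(D_j^-;D_j^+)\ge2H(M|Y)-\sum_jH(W_j)-\sum_jE_j\ge h.\notag
\end{align}
Now sum (\ref{eq:three}) over $j$, take the supremum over $Z_O$ and average. This yields $\kappa\varphi_{\kappa-1}(1)\ge2\Phi_\kappa(1)+h_\kappa(2)$. Applying (\ref{eq:I}) to $\Phi_\kappa(1)$ gives (\ref{eq:II}).
\end{proof}

For $(k,\mu)=(6,2)$, we also need the following weak form of (\ref{eq:II}) at $(\kappa,\lambda)=(6,3)$.

\begin{lemma}\label{lem:six}
If $k=6$ and $d\ge7$, then $6\varphi_5(2)\ge4(6\delta-3\rho)$.
\end{lemma}

\begin{proof}
Every quantity in this proof is averaged over all labelings of the nodes. Let $\bar\alpha=H(W_j)$. For $|L|=m$, $j\notin L$, $i\in L$ and $i'\notin L\cup\{j\}$, let
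\begin{align}
x_m=I(W_j;W_L),\quad y_m=I(S_{ji};W_L),\quad\sigma_m=I(S_{ji'};W_L),\quad f_m=my_m-2x_m,\notag
\end{align}
with $y_0=0$. For $|L|=3$, let $\tau=I(W_j;W_{i'}|W_L,S_{ji'})$. Thus $\tau=x_4-x_3-y_4+\sigma_3$.

\textit{Step 1.} Use (\ref{eq:repair}) with $\kappa=6$, $i=m+1$ and all $Z_j$ constant. For $m\in[0:5]$, it gives
\begin{align}
\varepsilon_m\defeq\sum_{l=m+1}^5y_l+T\beta-\bar\alpha+x_m\ \ge\ (d-m)\sigma_m\ \ge\ 0.\notag
\end{align}
In particular, $\varepsilon_5\ge2\sigma_5\ge2\sigma_4$ and $\varepsilon_4=\varepsilon_3+\tau-\sigma_3\ge\tau$. Since $\sum_{m=0}^5x_m=6\bar\alpha-B$,
\begin{align}
\sum_{m=0}^5f_m=3B-12\bar\alpha-6T\beta+\sum_{m=0}^5\varepsilon_m.\notag
\end{align}
We have $\bar\alpha\le\alpha$, and $f_m\le0$ for $m\le2$. Hence,
\begin{align}
f_3+f_4+f_5-2\sigma_4-\tau\ \ge\ 6\delta-3\rho.\label{eq:step1}
\end{align}

\textit{Step 2.} Take a node with content $W$ and messages $S_1,\ldots,S_5$ to five other nodes $1,\ldots,5$. Write $G=G_{[5]}^2$ and $U=(W_3,W_4,W_5)$. We construct the following copies.
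\begin{itemize}
\item Let $X_1,X_2$ be conditionally independent given $(W,U)$, with $(W,U,X_a)$ distributed as $(W,U,W_a)$. Put $P=(U,X_1,X_2)$.
\item For $c\in\{3,4,5\}$, let $(W,Z_c)$ be distributed as $(W,(W_1,W_2,W_c))$, with $P,Z_3,Z_4,Z_5$ conditionally independent given $W$.
\end{itemize}
Let $Z=(P,Z_3,Z_4,Z_5)$, and let $\Gamma,\Gamma_a$ refer to these four components.

For $c\in\{3,4,5\}$, expand $\Gamma$ in an order that starts with $P,Z_c$, and apply (\ref{eq:elem}) with $S=S_c$ to the last two terms. This gives $\Gamma\le I(Z_c;P)+\Gamma_c+2\sigma_3$. With $\omega=I(S_2;X_1|U,X_2)$, two more uses of (\ref{eq:elem}) give
\begin{align}
I(Z_c;P)&=I(Z_c;U,X_2)+I(Z_c;X_1|U,X_2)\notag\\
&\le I(Z_c;P|S_1)+\sigma_4+I(Z_c;P|S_2)+\omega.\notag
\end{align}
Since $\sum_cI(Z_c;P|S_a)\le\Gamma_a$, summing over $c$ yields $3\Gamma\le\sum_{a=1}^5\Gamma_a+6\sigma_3+3\sigma_4+3\omega$. As $G(Z_c)=f_3+2\sigma_3$, (\ref{eq:join}) gives
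\begin{align}
G(Z)\ge G(P)+3f_3-3\sigma_4-3\omega.\label{eq:GZ}
\end{align}

Put $\gamma=I(X_1;X_2|U)$ and $\gamma_a=I(X_1;X_2|U,S_a)$. By construction,
\begin{align}
I(W;P)=I(W;U,X_1)+I(W;U,X_2)-I(W;U)-\gamma,\notag
\end{align}
and the same holds given $S_a$, with $\gamma_a$ in place of $\gamma$. By (\ref{eq:dual}),
\begin{align}
G(P)=2(f_4+\sigma_4)-(f_3+2\sigma_3)-3\gamma+\sum_{a=1}^5\gamma_a.\notag
\end{align}
Moreover, $\gamma+\omega=I(X_1;X_2,S_2|U)=\sigma_4-\sigma_3+\gamma_2$, and $\gamma_2\le I(W;X_2|U,S_2)=\tau$ by data processing. Substituting in (\ref{eq:GZ}) and dropping nonnegative terms, we get
\begin{align}
\varphi_5(2)\ge G(Z)\ge2(f_3+f_4-2\sigma_4-\tau).\notag
\end{align}
Add twice this inequality to four times the inequality $\varphi_5(2)\ge f_5$, and apply (\ref{eq:step1}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Achievability is given by (\ref{eq:cascade}). On segment $k-1$, the converse is the inequality $\rho\ge\delta$, which follows from (\ref{eq:cutset}) and is tight at both ends~\cite{Cascade}. Assume from now on that $u=k-\mu-1\ge1$.

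\textit{The bound (\ref{eq:facet}) holds.} The numbers in (\ref{eq:rec}) are nonnegative by induction, since $Tc_\lambda\ge a_\lambda+2b_\lambda$. For $\lambda\in[0:\mu+1]$, define
\begin{align}
P_\lambda\defeq a_{\lambda+1}\Phi_{u+\lambda}(\lambda)+\bigl(a_{\lambda+1}+(u+\lambda+1)b_{\lambda+1}\bigr)\varphi_{u+\lambda}(\lambda)\ \ge0.\notag
\end{align}
For $\lambda\in[\mu+1]$, take $\kappa=u+\lambda\le k$, and add $a_\lambda$ times (\ref{eq:I}) to $b_\lambda$ times (\ref{eq:II}). By (\ref{eq:rec}), the result is
\begin{align}
P_{\lambda-1}\ \ge\ P_\lambda+c_\lambda\bigl((u+\lambda)\delta-\lambda\rho\bigr).\label{eq:telescope}
\end{align}
Since $P_0=\Phi_{u+1}(0)\le\binom{u+1}2\beta$, summing (\ref{eq:telescope}) gives (\ref{eq:facet}).

It remains to check that (\ref{eq:II}) is available wherever $b_\lambda>0$. It is not needed for $\lambda=1$, nor when $d=k$. If $\mu=1$, it is needed only for $\lambda=2$. If $\mu\ge k-3$, then $\kappa\le\lambda+2$. Lemma~\ref{lem:II} covers both cases. If $(k,\mu)=(6,2)$ and $d\ge7$, Lemma~\ref{lem:II} covers $\lambda=2$. For $\lambda=3$, Lemma~\ref{lem:six} and (\ref{eq:I}) give (\ref{eq:telescope}) with $P_3$ replaced by $0$, which suffices.

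\textit{The bound (\ref{eq:facet}) is tight at both corners.} Fix $\nu\in\{\mu,\mu+1\}$. Give each set $J\subseteq[k]$ with $|J|\le\nu$ the weight $t^{\nu-|J|}$, and define the numbers
\begin{align}
\varphi_m^*(\lambda)\defeq\sum_{|J|\le\nu}t^{\nu-|J|}\bigl(|J\cap[m]|-\lambda\bigr)^+,\qquad\Phi_\kappa^*(\lambda)\defeq\sum_{m=0}^{\kappa-1}\varphi_m^*(\lambda).\notag
\end{align}
Then $\varphi_m^*(0)=m\beta_\nu$ and $\varphi_m^*(\mu+1)=0$. We show that these numbers, together with $(\delta_\nu,\rho_\nu)$, satisfy (\ref{eq:I}) and (\ref{eq:II}) with equality for $\kappa=u+\lambda$ and $\lambda\in[\mu+1]$. The summation above then gives equality in (\ref{eq:facet}).

The difference $\Phi_\kappa^*(\lambda-1)-\Phi_\kappa^*(\lambda)$ is the total weight of the pairs $(J,i)$ with $i\in[\kappa]$ and $|J\cap[i-1]|\ge\lambda$. The pairs with $i\in J$ contribute $\varphi_\kappa^*(\lambda)$. Grouping the other pairs by $J'=J\cup\{i\}$ shows that they contribute
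\begin{align}
t\,\varphi_\kappa^*(\lambda)+\sum_{J'\subseteq[k],\,|J'|=\nu+1}\bigl(|J'\cap[\kappa]|-\lambda\bigr)^+.\notag
\end{align}
In the last sum, $|J'\cap[\kappa]|\ge\nu+1-(k-\kappa)\ge\lambda$. The sum therefore equals $\kappa\delta_\nu-\lambda\rho_\nu$, which proves equality in (\ref{eq:I}).

Given this, equality in (\ref{eq:II}) is equivalent to
\begin{align}
\kappa\varphi_{\kappa-1}^*(\lambda-1)=(\lambda+1)\Phi_\kappa^*(\lambda-1)-(\lambda-1)\Phi_\kappa^*(\lambda).\label{eq:model}
\end{align}
Group the sets $J$ by $r=|J\cap[\kappa-1]|$. The weights are invariant under permutations. If $J\cap[\kappa-1]$ is a uniform $r$-subset and $m$ is uniform on $[0:\kappa-1]$, then $|J\cap[m]|$ is uniform on $[0:r]$. So (\ref{eq:model}) reduces to
\begin{align}
(r+1)(r-\lambda+1)^+=\sum_{p=0}^r\bigl[(\lambda+1)(p-\lambda+1)^+-(\lambda-1)(p-\lambda)^+\bigr].\notag
\end{align}
This holds because the summand is $0$ for $p<\lambda$ and $2p-\lambda+1$ otherwise.

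Finally, (\ref{eq:facet}) is a homogeneous linear upper bound on $B$, and it is tight at corners $\mu$ and $\mu+1$. At the point (\ref{eq:segment}), it therefore reads $B\le sB_\mu+s'B_{\mu+1}$. \hfill$\square$

\begin{remark}
The tightness argument applies to all $k$ and $\mu$. The full conjecture of~\cite{Cascade} would thus follow from (\ref{eq:II}) in the remaining range $3\le\lambda\le\kappa-3$. We have not proved (\ref{eq:II}) in that range.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:approx}}
We may assume that $(\alpha,\beta)$ is given by (\ref{eq:segment}) with $\mu\le k-2$, since $B^\star=\cas$ elsewhere. Then $\delta\ge0$, and $\rho\ge0$ by data retrieval. So (\ref{eq:I}) implies $T\varphi_m(\lambda)\le\Phi_m(\lambda-1)+\lambda\rho$ for all $m\le k$ and $\lambda\ge1$. Summing over $m<\kappa$ and using induction on $\lambda$, starting from (\ref{eq:trivial}), we get
\begin{align}
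\Phi_\kappa(\lambda)\le\binom{\kappa}{\lambda+2}\frac{\beta}{T^\lambda}+\lambda\bigl((1+1/T)^\kappa-1\bigr)\rho,\qquad\kappa\le k.\notag
\end{align}
Let $\theta=(1+1/T)^k$. Inequality (\ref{eq:I}) at $(\kappa,\lambda)=(k,\mu+1)$ now gives
\begin{align}
k\delta\le(\mu+1)\rho+\Phi_k(\mu)\le(\mu+1)\theta\rho+\rho_{\mu+1}T^{-\mu}\beta.\label{eq:approx}
\end{align}
Write $\rho^{\rm cas}=k\alpha-\cas=s\rho_\mu+s'\rho_{\mu+1}$. Since $k\delta_\nu=(\nu+1)\rho_\nu$, we have $k\delta=(\mu+1)\rho^{\rm cas}+s'\rho_{\mu+1}$. By (\ref{eq:cascade}), $\beta_\nu\le\theta T^{\nu-1}$, so $T^{-\mu}\beta\le\theta(s/T+s')$. Hence, (\ref{eq:approx}) yields
\begin{align}
\rho\ge\frac{\rho^{\rm cas}}\theta-\frac1{\mu+1}\left[\frac{s\rho_{\mu+1}}T+\Bigl(1-\frac1\theta\Bigr)s'\rho_{\mu+1}\right].\notag
\end{align}
We have $1/\theta\ge1-k/T$ and $\rho_{\mu+1}\le k\rho_\mu$, so the bracket is at most $(k/T)\rho^{\rm cas}$. Since $\mu+1\ge2$, it follows that $\rho\ge(1-\frac{3k}{2T})\rho^{\rm cas}$. \hfill$\square$

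\subsection{Proof of Theorem~\ref{thm:quantum}}
\textit{Converse.} Let $n=k+1$. As in~\cite{Tian26}, generate each $Z_j$ from $W_j$, with independent randomness, so that $(W_j,Z_j)$ is distributed as $(W_j,W_{<j})$. Write $Z=Z_{[n]}$. By (\ref{eq:cost}),
\begin{align}
H(M|Z)\ge B-\sum_jI(W_j;W_{<j})=2B-\sum_jH(W_j).\label{eq:qcost}
\end{align}
Fix a failed node $i$. The symbols $\cA$ and $\cQ$ refer to its repair, and their index sets omit $i$. For $j>i$, let
\begin{align}
e_j\defeq H(\cQ_j|\cA_{<j},W_{<j})=H(\cQ_j|\cA_{<j},Z_j),\notag
\end{align}
evaluated when helper $j$ has applied its channel and the earlier helpers have not. The two expressions agree because, given all classical variables, the state of $\cQ_j\cA_{<j}$ depends only on $W_j$.

Given $W_{<i}$, the system $\cQ_{<i}$ is independent of the file. Exact repair and the chain rule give
\begin{align}
H(W_i|W_{<i})\le\sum_{j>i}I(W_i;\cQ_j|\cQ_{<j},W_{<i})\le\sum_{j>i}(\bq-e_j).\label{eq:q1}
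\end{align}
The second step uses data processing, since $(\cQ_{<j},W_{\le i})$ can be produced from $(\cA_{<j},W_{<j})$.

Next, let the helpers act in the opposite order. For $j\in[i+1:n+1]$, put $\chi_j=I(M;\cA_{<j}\cQ_{\ge j}|W_{<i},Z)$. The shared state is independent of the file, so $\chi_{n+1}=0$. Exact repair and data processing give $\chi_{i+1}\ge H(W_i|W_{<i},Z)$. For $i<j\le n$,
\begin{align}
\chi_j&=I(M;\cA_{<j}\cQ_{>j}|W_{<i},Z)+I(M;\cQ_j|\cA_{<j}\cQ_{>j},W_{<i},Z)\notag\\
&\le\chi_{j+1}+e_j+\bq.\notag
\end{align}
Here we used strong subadditivity, and the fact that every conditional entropy of $\cQ_j$ is at least $-\bq$. Therefore,
\begin{align}
H(W_i|W_{<i},Z)\le\sum_{j>i}(\bq+e_j).\label{eq:q2}
\end{align}
The terms $e_j$ cancel when (\ref{eq:q1}) and (\ref{eq:q2}) are added. Summing over $i$ gives $B+H(M|Z)\le k(k+1)\bq$. By the Holevo bound, $H(W_j)\le\min\{\alpha,d\bq\}$, so (\ref{eq:qcost}) gives (\ref{eq:quantum}). In particular, $d\bq\ge\frac{3B}{2(k+1)}$, and equality forces $\alpha\ge d\bq$.

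\textit{Achievability.} We combine the mode-$2$ determinant code of~\cite{Determinant}, in the multilinear form of~\cite{Moulin}, with the two-sum protocol of~\cite{SongHayashi}. Choose a prime $q\ge n$ and vectors $v_1,\ldots,v_n\in\mathbb{F}_q^k$, any $k$ of which form a basis. Consider the trilinear forms $f$ on $\mathbb{F}_q^k$ that are alternating in their last two arguments and satisfy
\begin{align}
f(x,y,z)+f(y,z,x)+f(z,x,y)=0.\label{eq:cyclic}
\end{align}
The left side of (\ref{eq:cyclic}) is alternating in all three arguments, so it imposes one equation per triple of basis vectors. These equations involve disjoint sets of coefficients. The forms thus make up a space of dimension $k\binom k2-\binom k3=2\binom{k+1}3$.

The file is a pair of such forms, and node $i$ stores $f(v_i,\cdot,\cdot)$ for each of them. Hence, $B=4\binom{k+1}3$ and $\alpha=k(k-1)$, and any $k$ nodes recover the file.

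To repair node $i$, it suffices to find, for both forms and every pair $\{a,b\}$ of helpers, the value
\begin{align}
f(v_i,v_a,v_b)=-f(v_a,v_b,v_i)-f(v_b,v_i,v_a).\notag
\end{align}
So the newcomer needs two sums $x_a+x_b$ and $z_a+z_b$, where helper $a$ knows $(x_a,z_a)$ and helper $b$ knows $(x_b,z_b)$. The two helpers share the state $q^{-1/2}\sum_w|w,w\rangle$. With $\mathsf X$ and $\mathsf Z$ the shift and phase operators, they apply $\mathsf X^{x_a}\mathsf Z^{z_a}$ and $\mathsf X^{-x_b}\mathsf Z^{z_b}$, and each sends its qudit. A Bell measurement returns both sums.

Each helper belongs to $k-1$ pairs, so $d\bq=k(k-1)=\alpha=\frac{3B}{2(k+1)}$. This is the point (\ref{eq:qmbr}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran. Network coding for distributed storage systems. \emph{IEEE Trans. Inf. Theory}, 56(9):4539--4551, 2010.
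\bibitem{Hu1} L.~Hu, M.~Nomeir, A.~Aytekin, and S.~Ulukus. Breaking the storage-bandwidth tradeoff in distributed storage with quantum entanglement. arXiv:2601.10676, 2026.
\bibitem{Hu2} L.~Hu, M.~Nomeir, A.~Aytekin, and S.~Ulukus. Simultaneously minimizing storage and bandwidth under exact repair with quantum entanglement. arXiv:2605.12455, 2026.
\bibitem{Tian433} C.~Tian. Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes. \emph{IEEE J. Sel. Areas Commun.}, 32(5), 2014.
\bibitem{Cascade} M.~Elyasi and S.~Mohajer. Cascade codes for distributed storage systems. \emph{IEEE Trans. Inf. Theory}, 66(12), 2020. arXiv:1901.00911.
\bibitem{Moulin} I.~Duursma, X.~Li, and H.-P. Wang. Multilinear algebra for distributed storage. arXiv:2006.08911, 2020.
\bibitem{Senthoor} K.~Senthoor, B.~Sasidharan, and P.~V. Kumar. Improved layered regenerating codes characterizing the exact-repair storage-repair bandwidth tradeoff for certain parameter sets. In \emph{IEEE ITW}, 2015.
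\bibitem{Sasidharan} B.~Sasidharan, N.~Prakash, M.~N. Krishnan, M.~Vajha, K.~Senthoor, and P.~V. Kumar. Outer bounds on the storage-repair bandwidth tradeoff of exact-repair regenerating codes. arXiv:1606.04467, 2016.
\bibitem{Prakash} N.~Prakash and M.~N. Krishnan. The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$. arXiv:1501.03983, 2015.
\bibitem{EMT} M.~Elyasi, S.~Mohajer, and R.~Tandon. Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach. In \emph{IEEE ISIT}, 2015.
\bibitem{Duursma} I.~M. Duursma. Shortened regenerating codes. \emph{IEEE Trans. Inf. Theory}, 65(2), 2019.
\bibitem{Tian26} C.~Tian. Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes. arXiv:2611.40189, 2026.
\bibitem{MT} S.~Mohajer and R.~Tandon. New bounds on the $(n,k,d)$ storage systems with exact repair. In \emph{IEEE ISIT}, 2015.
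\bibitem{ZY} Z.~Zhang and R.~W. Yeung. On characterization of entropy function via information inequalities. \emph{IEEE Trans. Inf. Theory}, 44(4):1440--1452, 1998.
\bibitem{Determinant} M.~Elyasi and S.~Mohajer. Determinant coding: A novel framework for exact-repair regenerating codes. \emph{IEEE Trans. Inf. Theory}, 62(12), 2016.
\bibitem{SongHayashi} S.~Song and M.~Hayashi. Capacity of quantum private information retrieval with collusion of all but one of servers. \emph{IEEE J. Sel. Areas Inf. Theory}, 2(1), 2021.
\end{thebibliography}

\end{document}
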